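# Reversible circuits and oblivious Turing machines: relations and finite presentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relations between the reversible logical gates from which oblivious Turing machines are built. We determine the group defined by all relations that involve a bounded number of wires. For an alphabet of odd size it is the symmetric group generated by the gates, and for an alphabet of even size it is the Schur double cover of the alternating group. Thus reversible circuits have a finite complete set of rewriting rules exactly when the alphabet has odd size. In particular Toffoli circuits have none, although one borrowed wire removes the obstruction. From this we obtain a presentation of the group of oblivious Turing machines, and we show that the oblivious machines with three stacks form a finitely presented group. We also show that Clifford+T quantum circuits have a finite complete set of rules once a fixed number of qubits may be borrowed.

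## 1. Introduction

Barbieri, Kari and Salo [2] proved that the oblivious Turing machines form a finitely generated group, by decomposing every local permutation of the tape into gates of bounded size. This article passes from generators to relations.

### 1.1. Reversible circuits and their relations

Fix an alphabet $\Sigma$ of size $n\ge 2$ and a set of states $Q$ of size $k\ge1$. For a finite set $I$ of **wires**, write $\Omega_I=Q\times\Sigma^I$. A **gate** of arity $t$ is a permutation of $Q\times\Sigma^t$. Given a finite set of gates $\mathcal A$, a **letter** is a gate of $\mathcal A$ applied to an ordered tuple of distinct wires. A **circuit** on $I$ is a word in the letters and their inverses. The values of the circuits on $I$ form a group $G_I\le \mathrm{Sym}(\Omega_I)$.

When $n$ is even, a letter that leaves a wire idle is an even permutation. We therefore call $\mathcal A$ **universal** if, for all large $I$,

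$$G_I=\mathrm{Sym}(\Omega_I)\ \text{ for odd } n,\qquad G_I=\mathrm{Alt}(\Omega_I)\ \text{ for even } n.$$

For $n=2$ and $k=1$, the NOT, controlled-NOT and Toffoli gates are universal; see [1, 20]. For all $n$ and $k$, the set of all gates of arity $4$ is universal, and the displayed equalities hold as soon as $|I|\ge6$ [2, 7].

A **rule** of width $r$ is a circuit on $r$ wires whose value is the identity. An instance of it may be inserted into or deleted from a larger circuit, on any choice of wires. A set of rules is **complete** if any two circuits on the same wires with the same value are related by such moves and free reduction. Write $\Gamma_r(I)$ for the group generated by the letters on $I$, subject to all instances of all rules of width at most $r$. Finitely many of these rules imply the others. Hence a finite complete set exists if and only if, for some $r$, the evaluation map $\Gamma_r(I)\to G_I$ is injective for every $I$.

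The search for such rules goes back to Lafont [20]. He gave finite presentations of several classes of circuits, including the linear reversible ones, but for general reversible circuits he obtained only generators. He works with monoidal categories. Once the swap is included among the gates, the axioms of a symmetric monoidal category follow from rules of bounded width, so his question is the same as ours. The complete systems we know of either contain rule schemes with arbitrarily many control wires [16, 18], or allow wires to be initialized and postselected [13].

### 1.2. Our results and comparisons with earlier work

Our main result identifies $\Gamma_r(I)$.

**Theorem 1.1.** *For every universal gate set there is $r_0$ such that the following hold whenever $r\ge r_0$ and $|I|>r$.*

1. *If $n$ is odd, then $\Gamma_r(I)\to\mathrm{Sym}(\Omega_I)$ is an isomorphism.*
2. *If $n$ is even, then $\Gamma_r(I)$ is the Schur double cover of $\mathrm{Alt}(\Omega_I)$. Its central involution becomes trivial in $\Gamma_r(I\cup\{b\})$, where $b$ is a new wire.*

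*For the set of all gates of arity $4$ one can take $r_0=25$, for all $n$ and $k$.*

To **borrow** a wire is to regard two circuits as acting on one more wire while one is rewritten into the other. Nothing is assumed about the contents of this wire.

**Corollary 1.2.** *A universal gate set has a finite complete set of rules if and only if $n$ is odd. For every $n$, some finite set of rules is complete when one wire may be borrowed.*

In [2], a borrowed wire is needed for generation because of the sign, that is, the first homology of the symmetric group. Theorem 1.1 shows that second homology plays the same role for relations, and that it is the only obstruction.

In Section 4 we apply this to the group $\mathrm{OB}(\mathbb Z^d,n,k)$ of oblivious Turing machines. Write $\mathrm{FSym}(S)$ for the group of finitely supported permutations of a set $S$.

**Theorem 1.3.** *Let $n\ge2$ and $k,d\ge1$.*

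1. *The group $\mathrm{OB}(\mathbb Z^d,n,k)$ is obtained from $\mathrm{FSym}(\mathbb Z^d)\rtimes\mathbb Z^d$ by adding finitely many generators and relations. In particular, $\mathrm{OB}(\mathbb Z,n,k)$ has a presentation on finitely many generators in which all but finitely many relations say that two disjoint swaps of adjacent cells commute.*
2. *The group of oblivious machines with three stacks is finitely presented. It is elementary amenable and contains $\mathrm{OB}(\mathbb Z,n,k)$.*

Our argument is not specific to permutations. In Section 5 we apply it to quantum circuits over the Clifford+T gate set, which consists of the Hadamard, $T$ and controlled-NOT gates.

**Theorem 1.4.** *There are a finite set of rules and a constant $c$ such that any two Clifford+T circuits with the same unitary matrix, on any number of qubits, are related by these rules after borrowing $c$ qubits.*

A finite presentation was known for two qubits [4]. A finite axiomatization was also known for the ZX-calculus, whose diagrams need not be unitary [19]. We know of no earlier finite system for Clifford+T circuits on arbitrarily many qubits. Circuits with continuous parameters have a complete theory [12], and without ancillas any such theory needs rules of unbounded width [11]. This is the closest precedent for the negative half of Corollary 1.2.

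The main new ingredient is Theorem 2.1, which says that the relations between gates with many controls follow from those with three controls. Building conjunctions from commutators is Barrington's idea [3], and it also underlies the generation results in [2, 7]. Proving that a kernel is central by finding commuting perfect subgroups is modelled on the theory of Steinberg groups [21]. Complexes of orthonormal frames come from homological stability; for arithmetic rings see [14].

Our rule sets consist of the true relations on a bounded number of wires. We do not give short explicit lists, and we do not compute $c$. We also do not obtain presentations of the groups of elementary or of all reversible Turing machines.

### 1.3. Preliminaries

We write $[x,y]=xyx^{-1}y^{-1}$. If $J\subset I$ and $|J|\le r$, every relation between letters on $J$ is a rule. Hence there is a **canonical map** $G_J\to\Gamma_r(I)$, and these maps are compatible with inclusions.

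A group is **superperfect** if its integral homology groups $H_1$ and $H_2$ vanish. We use the following standard facts; see [21, §5].

- A perfect group $P$ has a universal central extension $\hat P\to P$. Its kernel is $H_2(P)$, and $\hat P$ is superperfect.
- Finite products of superperfect groups are superperfect. Thus the universal central extension of a finite product is the product of the universal central extensions.
- A homomorphism from a perfect group has at most one lift to a central extension of its target. The lift exists if the source is superperfect. In particular, a perfect central extension of a superperfect group is an isomorphism.

By a theorem of Schur [23], $H_2(\mathrm{Alt}(m))\cong\mathbb Z/2\mathbb Z$ for $m\ge8$.

We also need a special case of Brown's theorem [8, Theorem 1]. Let $G$ act on a simply connected simplicial complex, transitively on vertices, ordered edges and ordered triangles. Let $\{v,v'\}$ be an edge and let $\rho\in G$ be an involution exchanging its ends. Then $G$ is generated by the stabilizer $G_v$ and $\rho$, with the following defining relations:

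- the relations of $G_v$, and $\rho^2=1$;
- the relations giving the conjugation action of $\rho$ on $G_v\cap G_{v'}$;
- one **triangle relation** $h_1\rho h_2\rho h_3\rho=h$.

Here $h_1,h_2,h_3,h\in G_v$ may be any elements for which this equation holds in $G$ and for which $v$, $h_1\rho v$, $h_1\rho h_2\rho v$ span a triangle.

## 2. Adding controls

In this section $P$ is a superperfect group and $C$ is a finite set of wires. We think of a function $\Sigma^C\to P$ as an element of $P$ controlled by the wires in $C$. Write $F_C$ for the group of all such functions. For $D\subset C$, write $F_D$ for the subgroup of functions that depend only on the wires in $D$.

**Theorem 2.1.** *Let $\Gamma$ be a group. Every family of homomorphisms $F_D\to\Gamma$, indexed by the sets $D\subset C$ with $|D|\le3$ and compatible with inclusions, extends uniquely to a homomorphism $F_C\to\Gamma$.*

*Proof.* A **condition** is an element $\chi\in\Sigma^D$ for some $D\subset C$. Two conditions **conflict** if they differ on a wire where both are defined. For $p\in P$, let $p^\chi$ be the function equal to $p$ on the extensions of $\chi$ and to $1$ elsewhere. Let $P^\chi=\{p^\chi:p\in P\}$. If $\chi$ and $\psi$ do not conflict, then

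$$[p^\chi,q^\psi]=[p,q]^{\chi\cup\psi}.\tag{1}$$

Since $P$ is perfect, the subgroups $F_{\{i\}}$ generate $F_C$. This gives uniqueness.

We prove existence by induction on $|C|$, and may assume $|C|\ge4$. By induction the family extends to every $F_D$ with $D\subsetneq C$, and by uniqueness these extensions are compatible. Let $\Delta$ be the free product of these groups $F_D$, with their inclusions imposed as identifications. It suffices to show that the surjection $\pi\colon\Delta\to F_C$ is an isomorphism.

From now on $p^\chi$ denotes an element of $\Delta$, and conditions omit at least one wire. Any identity that holds in some $F_D$ with $D\ne C$ also holds in $\Delta$.

*Step 1: if $\chi$ and $\psi$ conflict, then $P^\chi$ and $P^\psi$ commute.*

Suppose they differ on the wire $l$. By (1) and perfectness, $P^\chi$ lies in the group generated by the subgroups $P^{\chi|\{l,i\}}$, where $i$ ranges over the domain of $\chi$. The same holds for $\psi$. The groups $P^{\chi|\{l,i\}}$ and $P^{\psi|\{l,j\}}$ commute in $F_{\{l,i,j\}}$, and $\{l,i,j\}\ne C$.

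*Step 2: elements with all controls.*

For $\omega\in\Sigma^C$, write $\omega\setminus i$ for its restriction to $C\setminus\{i\}$, and $\omega|i$ for its restriction to $\{i\}$. We claim that

$$c_\omega(p,q)=[p^{\omega\setminus i},q^{\omega\setminus j}]$$

does not depend on the choice of distinct wires $i,j$.

In $F_{C\setminus\{j\}}$ we have $q^{\omega|i}=q^{\omega\setminus j}u$. Here $u$ is a product of elements $q^\psi$, where each $\psi$ differs from $\omega$ on a wire other than $i$ and $j$. By Step 1, $u$ commutes with $p^{\omega\setminus i}$. Hence

$$[p^{\omega\setminus i},q^{\omega\setminus j}]=[p^{\omega\setminus i},q^{\omega|i}],\tag{2}$$

which is independent of $j$. Symmetrically, the commutator is independent of $i$. Any two ordered pairs of distinct wires are connected by changing one entry at a time, so the claim follows.

Let $L_\omega$ be the subgroup generated by all $c_\omega(p,q)$. The map $\pi$ sends it into the factor of $F_C$ indexed by $\omega$.

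*Step 3: the action on $L_\omega$.*

Suppose that $\chi$ differs from $\omega$ on a wire $l$. Choosing $i,j\ne l$ and applying Step 1, we see that $P^\chi$ centralizes $L_\omega$. If $\omega'$ differs from $\omega$ on $l$, we can apply this to $\omega'\setminus i$ and $\omega'\setminus j$. Thus $L_{\omega'}$ commutes with $L_\omega$.

Suppose instead that $\chi$ agrees with $\omega$, and let $x\in P$. The constant function $x^\varnothing$ is the product of $x^\chi$ and elements $x^\psi$ with $\psi$ conflicting with $\omega$. Hence $x^\chi$ and $x^\varnothing$ act on $L_\omega$ in the same way, namely by

$$c_\omega(p,q)\longmapsto c_\omega(xpx^{-1},xqx^{-1}).$$

In particular $L_\omega$ is normal in $\Delta$. It also follows that $c_\omega(p,q)$ acts on $L_\omega$ as $[p,q]^\varnothing$ does. Therefore each $h\in L_\omega$ acts on $L_\omega$ as the constant function with value $\pi(h)(\omega)$. So $L_\omega\cap\ker\pi$ is central in $L_\omega$.

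*Step 4: the groups $L_\omega$ generate $\Delta$.*

We have $[p,q]^{\omega\setminus i}=[p^{\omega\setminus i},q^\varnothing]$. Write $q^\varnothing$ as the product of the elements $q^\psi$ with $\psi\in\Sigma^{\{i\}}$, and expand the commutator. By (2), the result is a product of conjugates of elements $c_{\omega'}(p,q)$. Since $P$ is perfect, each $P^{\omega\setminus i}$ lies in the product of the normal subgroups $L_{\omega'}$. The groups $P^{\omega\setminus i}$ generate $\Delta$.

By Steps 3 and 4, every element of $\ker\pi$ is a product of elements of the groups $L_\omega\cap\ker\pi$, and is therefore central. The group $\Delta$ is perfect and $F_C$ is superperfect, so $\pi$ is an isomorphism. ∎

## 3. The group defined by local rules

In this section we show that the rules of bounded width determine the group of circuits up to a small central kernel. To treat classical and quantum circuits together, we allow a gate to be any invertible linear operator on $\mathbb C^{Q\times\Sigma^t}$. Permutations are identified with their matrices.

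### 3.1. Regular families

**Definition 3.1.** A **regular family** consists of an integer $N_0\ge5$ and a group $E(\Omega)\le \mathrm{GL}(\mathbb C^\Omega)$ for each finite set $\Omega$ with $|\Omega|\ge N_0$, with the following properties.

1. Every injection $\Omega'\to\Omega$ carries $E(\Omega')$ into $E(\Omega)$, operators being extended by the identity.
2. The group $E(\Omega)$ is perfect, contains $\mathrm{Alt}(\Omega)$, and has finite $H_2$.
3. If $|\Omega|\ge N_0+2$, then $E(\Omega)$ acts on a simply connected simplicial complex, transitively on vertices, ordered edges and ordered triangles. The complex contains the full simplex on $\Omega$, on which $\mathrm{Alt}(\Omega)$ acts naturally. The pointwise stabilizer of a set $T\subset\Omega$ with $|T|\le2$ is $E(\Omega\setminus T)$.

The alternating groups form a regular family with $N_0=8$, the complex being the simplex itself. For the rest of the section, fix a regular family and put $\ell=N_0+2$.

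**Lemma 3.2.** *Let $\Omega$ be linearly ordered, with $|\Omega|\ge\ell$.*

(a) *The groups $E(A)$, for intervals $A$ of length $\ell$, generate $E(\Omega)$.*

(b) *Suppose homomorphisms $\phi_A\colon E(A)\to\Gamma$ are given for all intervals with $\ell\le|A|\le2\ell$. Suppose they are compatible with inclusions, and that their images commute for disjoint intervals. Then they extend to a homomorphism $E(\Omega)\to\Gamma$.*

*Proof.* Let $\Omega=\{1,\dots,m\}$ with $m>\ell$. We apply Brown's theorem to the edge $\{m,m-1\}$ and the involution

$$\rho=(m\ \ m{-}1)(m{-}2\ \ m{-}3).$$

The vertex stabilizer is $E([1,m-1])$, and the pointwise stabilizer of the edge is $E([1,m-2])$. The alternating group of $[m-4,m-1]$ is transitive on these four points, so we can choose the triangle relation inside $\mathrm{Alt}([m-4,m])$. Part (a) follows by induction from the generation statement.

Part (b) is trivial for $m\le2\ell$. For larger $m$, let $\theta$ be the extension to $E([1,m-1])$ given by induction. Let $A$ consist of the last $2\ell$ points, and send $\rho$ to $\phi_A(\rho)$. The relation $\rho^2=1$ and the triangle relation hold in $E(A)$.

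By (a), it remains to check the conjugation relations on $E(A')$ for intervals $A'\subset[1,m-2]$ of length $\ell$. If $A'\subset A$, they hold in $E(A)$. Otherwise $A'$ is disjoint from the last $\ell$ points, and they follow from the commutation hypothesis.

Thus $\theta$ extends to $E(\Omega)$. The extension agrees with $\phi_A$, since $E(A)$ is generated by $E(A\setminus\{m\})$ and $\rho$. ∎

Ordering $A\cup A'$ with the intersection in the middle, we obtain from (a) that

$$E(A\cup A')=\langle E(A),E(A')\rangle\quad\text{whenever }|A\cap A'|\ge\ell.\tag{3}$$

The next lemma describes the effect of idle wires on second homology.

**Lemma 3.3.** *Let $\tilde E\to E(\Omega)$ be a central extension with kernel $Z$, and let $A$ be a set with $N_0\le|A|\le|\Omega|-2$. There is a homomorphism $\zeta\colon H_2(E(A))\to Z$ with the following property. For every injection $A\times T\to\Omega$, the lift $\hat E(A)\to\tilde E$ of the embedding $g\mapsto g\otimes1_T$ restricts to $\zeta^{|T|}$ on $H_2(E(A))$.*

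*Proof.* Any two injections $A\to\Omega$ differ by an even permutation of $\Omega$. By uniqueness, the corresponding lifts are conjugate in $\tilde E$. They therefore agree on $H_2(E(A))$, which they send into the center. This defines $\zeta$.

In general the embedding factors through $E(A)^T$. Its lift is the diagonal map $\hat E(A)\to\hat E(A)^T$ followed by the lift of $E(A)^T\to E(\Omega)$. On the copy of $H_2(E(A))$ in each factor, the latter restricts to $\zeta$. ∎

### 3.2. The kernel of evaluation is central

Let the gates have arity at most $t$, where $t\ge1$. Suppose there is $w\ge t$ such that $n^w\ge2\ell$ and

$$E(\Omega_J)\le G_J\quad\text{whenever }|J|\ge w.$$

Put $M=H_2(E(Q\times\Sigma^{w+2t}))$. This finite group does not depend on the number of wires.

**Theorem 3.4.** *Let $r\ge w+4t+3$ and $|I|>r$. Fix $W\subset I$ with $|W|=w$, and put $C=I\setminus W$. Then $\Gamma_r(I)$ has a subgroup $\Gamma^+$ with the following properties.*

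1. *For $D\subset C$ with $|D|\le2t$, it contains every circuit on $W\cup D$ whose value lies in $E(\Omega_{W\cup D})$.*
2. *Evaluation restricts to a central extension $\Gamma^+\to E(\Omega_I)$.*
3. *The kernel of this extension is $\zeta(M)$, with $\zeta$ as in Lemma 3.3. It is annihilated by a power of $n$.*

*Proof.* We first construct operators with arbitrarily many controls inside $\Gamma_r(I)$, and then assemble them along a Gray code.

*Controlled operators.* For $D\subset C$, a **$D$-fiber** is a subset of $\Omega_I$ obtained by fixing the wires in $C\setminus D$. Let $K_D$ be the direct product of the groups $E(A)$ over all $D$-fibers $A$. Its universal central extension $\hat K_D$ is the group of functions

$$\Sigma^{C\setminus D}\longrightarrow\hat E(\Omega_{W\cup D}).$$

Suppose $|D|\le4t$. The functions depending only on a set $D'$ of at most three wires project into $G_{W\cup D\cup D'}$. This group has a canonical map to $\Gamma_r(I)$, because $w+4t+3\le r$. Theorem 2.1 therefore gives a homomorphism

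$$\Phi_D\colon\hat K_D\to\Gamma_r(I).$$

Its composition with evaluation is the projection onto $K_D$, as one checks on functions of one wire.

Let $D\subset D'$ with $|D'|\le4t$. The inclusion $K_D\le K_{D'}$ lifts, fiber by fiber, to a map $\hat K_D\to\hat K_{D'}$. Composing this lift with $\Phi_{D'}$ gives $\Phi_D$. Indeed, both maps are canonical on functions of one wire, and these functions generate $\hat K_D$.

Let $\Gamma^+$ be generated by the images of the maps $\Phi_D$ with $|D|\le2t$. Considering constant functions gives property 1. Let $Z$ be generated by the images of the kernels of $\hat K_D\to K_D$, again for $|D|\le2t$. Any two of these maps $\Phi_D,\Phi_{D'}$ factor through $\hat K_{D\cup D'}$, in which both kernels become central. Hence $Z$ is central in $\Gamma^+$. We obtain homomorphisms

$$\bar\Phi_D\colon K_D\to\Gamma^+/Z\qquad(|D|\le2t),$$

which are compatible with inclusions.

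*Assembly.* Call the $\varnothing$-fibers **blocks**. They are indexed by the vertices of the Hamming graph on $\Sigma^C$, in which two words are adjacent if they differ on exactly one wire. For an edge $e$, let $B_e$ be the union of its two blocks. If $e$ changes the wire $i$, then $E(B_e)\le K_{\{i\}}$.

The reflected Gray code is a Hamiltonian path in this graph, defined recursively. It visits the layers given by the value of the last wire one after another. It traverses each layer by the Gray code on the remaining wires, alternately forward and backward. Order $\Omega_I$ by listing the blocks along this path.

Each block has at least $2\ell$ points. Thus every interval $A$ with $\ell\le|A|\le2\ell$ lies in $B_e$ for some edge $e$ of the path. Restricting the appropriate $\bar\Phi_D$ gives a homomorphism $\phi_A\colon E(A)\to\Gamma^+/Z$. These maps are compatible with inclusions. The groups of two disjoint intervals lie in a common $K_D$ with $|D|\le2$, where they commute. Lemma 3.2 now gives an extension

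$$\theta\colon E(\Omega_I)\to\Gamma^+/Z,$$

which is a section of evaluation.

We claim that $\theta$ is surjective. Call an edge $e$, changing the wire $i$, **good** if $\theta$ agrees with $\bar\Phi_{\{i\}}$ on $E(B_e)$. The edges of the path are good by Lemma 3.2(a).

Suppose that all but one side of a triangle or square in the Hamming graph are good. Its blocks lie in one $D$-fiber with $|D|\le2$. By (3), the groups of the good sides generate the group of the union of these blocks. Hence the remaining side is good too.

It follows by induction along the recursive definition of the path that all edges are good. Indeed, suppose the edges inside each layer are good. The path supplies one good edge between any two consecutive layers. Completing squares gives all edges between those two layers, and completing triangles gives the edges between nonconsecutive layers.

By (3), $\theta$ now agrees with every $\bar\Phi_D$. It is therefore surjective, and $\Gamma^+/Z\cong E(\Omega_I)$. This proves property 2, with kernel $Z$.

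*The kernel.* By compatibility, $Z$ is generated by the images of the groups $H_2(E(A))$, where $A$ ranges over the $D$-fibers with $|D|=2t$. On the factor $\hat E(A)$, the map $\Phi_D$ is the lift of the inclusion $E(A)\le E(\Omega_I)$. Lemma 3.3 shows that each of these images is $\zeta(M)$.

Finally, the embedding $E(\Omega_{W\cup D})\to E(\Omega_I)$ lifts to $\Gamma^+$ by the canonical map. Its lift from the universal central extension is therefore trivial on $M$. Lemma 3.3, applied with $T=\Sigma^{C\setminus D}$, shows that $n^{|C\setminus D|}$ annihilates $\zeta(M)$. ∎

**Corollary 3.5.** *Suppose in addition that $G_J=E(\Omega_J)$ whenever $|J|\ge w$, and let $c=\lceil\log_2|M|\rceil$. Then $\Gamma_r(I)\to G_I$ is a central extension whose kernel is a quotient of $M$. This kernel becomes trivial in $\Gamma_r(I')$ when $I'$ is obtained by adding $c$ wires to $I$.*

*Proof.* By property 1, every letter lies in $\Gamma^+$, so $\Gamma^+=\Gamma_r(I)$. The same holds for $I'$.

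Let $\zeta$ and $\zeta'$ be the maps for $I$ and $I'$. By Lemma 3.3, the composition of $\zeta$ with $\Gamma_r(I)\to\Gamma_r(I')$ is $(\zeta')^{n^c}$. The group $\zeta'(M)$ has order at most $2^c$ and is annihilated by a power of $n$. It is therefore annihilated by $n^c$. ∎

## 4. Classical circuits and Turing machines

### 4.1. Reversible circuits

We now take $E(\Omega)=\mathrm{Alt}(\Omega)$, so that $\ell=10$ and $M\cong\mathbb Z/2\mathbb Z$.

*Proof of Theorem 1.1.* Choose $w\ge t$ such that $n^w\ge20$ and the equalities defining universality hold on every set of at least $w$ wires. Put $r_0=\max(2w,\,w+4t+3)$. For the gates of arity $4$ we can take $w=6$, which gives $r_0=25$.

Suppose first that $n$ is odd. The kernel in Theorem 3.4 is annihilated by $2$ and by a power of $n$, so it is trivial. It remains to show that every circuit with even value lies in $\Gamma^+$.

Adding wires does not change the parity of a permutation. By property 1, $\Gamma^+$ therefore contains the even letters, the products of two odd letters, and the conjugates of even letters by odd letters. Here inverses of letters count as letters. Every circuit with even value is a product of such elements, by the identity

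$$a\,b_1\cdots b_j\,a'=(ab_1a^{-1})\cdots(ab_ja^{-1})(aa').$$

Suppose now that $n$ is even. By Corollary 3.5, the kernel of evaluation has order at most two and becomes trivial after adding one wire. It remains to show that $\Gamma_r(I)$ maps onto the double cover $\tilde E$ of $\mathrm{Alt}(\Omega_I)$.

Let $J\subset I$ with $w\le|J|\le r$. Since $J\ne I$, the set $T=\Sigma^{I\setminus J}$ has even size. By Lemma 3.3, the embedding of $G_J=\mathrm{Alt}(\Omega_J)$ into $\mathrm{Alt}(\Omega_I)$ lifts to $\tilde E$. These lifts are unique because $G_J$ is perfect, so they are compatible with inclusions.

Lift each letter using any set of $w$ wires containing its wires. The result is independent of the choice, since two such sets have a union of size at most $2w\le r$. Every instance of a rule lies in some $G_J$ with $|J|=r$, so it holds for the lifted letters. We obtain a homomorphism $\Gamma_r(I)\to\tilde E$ over evaluation. It is surjective because the double cover does not split. ∎

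*Proof of Corollary 1.2.* On at most $r_0$ wires, every true relation is a rule. The positive statements thus follow from Theorem 1.1.

If $n$ is even, any finite set of rules has width at most $r$ for some $r\ge r_0$. On $r+1$ wires, a circuit representing the central involution has trivial value, but these rules cannot reduce it to the empty circuit. ∎

### 4.2. Oblivious Turing machines

Let $S$ be an infinite set of cells. The **local permutations** are the bijections of $Q\times\Sigma^S$ in the group

$$\mathrm{LP}(S)=\bigcup_{J\subset S\text{ finite}}\mathrm{Sym}(\Omega_J).$$

For a group $\Lambda$ of permutations of $S$, let $\mathrm{OB}(\Lambda)$ be the group generated by $\mathrm{LP}(S)$ and the action of $\Lambda$ on cells. For $\Lambda=\mathrm{FSym}(\mathbb Z^d)\rtimes\mathbb Z^d$, this is the group $\mathrm{OB}(\mathbb Z^d,n,k)$ of [2], in the moving tape model.

The **oblivious machines with $s$ stacks** are obtained by taking $S$ to be a disjoint union of $s$ copies of $\mathbb N$, and $\Lambda$ to be Houghton's group. This group consists of the permutations that are eventually translations on each copy. Such a machine can apply gates to its state and the tops of its stacks, and can move symbols between stacks independently of their contents. The case $s=2$ gives $\mathrm{OB}(\mathbb Z,n,k)$.

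The following argument parallels the one used for permutational wreath products in [15].

**Proposition 4.1.** *Suppose that $\Lambda$ contains $\mathrm{FSym}(S)$ and that the pointwise stabilizer of four cells is finitely generated. Then $\mathrm{OB}(\Lambda)$ is obtained from $\Lambda$ by adding finitely many generators and relations.*

*Proof.* Let $\mathcal A$ consist of all gates of arity $4$. The letters on $S$ generate $\mathrm{LP}(S)$. Every circuit leaves some cell idle, so by Theorem 1.1 the rules of width $25$ present $\mathrm{LP}(S)$.

Fix a tuple $x$ of four distinct cells, and add to $\Lambda$ one generator $a(x)$ for each $a\in\mathcal A$. Impose that $a(x)$ commutes with a finite generating set of the pointwise stabilizer of $x$. Then

$$a(\lambda x)=\lambda\, a(x)\,\lambda^{-1}$$

is well defined. This defines all letters, and conjugation by $\Lambda$ permutes them in the natural way.

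Next, impose a finite set of rules implying all rules of width $25$, written on one fixed tuple of cells. Since $\Lambda$ is transitive on $25$-tuples of distinct cells, all their instances follow. The resulting group is $\mathrm{LP}(S)\rtimes\Lambda$.

The kernel of the map from this group to $\mathrm{OB}(\Lambda)$ identifies the two copies of $\mathrm{FSym}(S)$. It is normally generated by the single relation equating a transposition in $\Lambda$ with the corresponding swap gate. ∎

*Proof of Theorem 1.3.* In $\mathrm{FSym}(\mathbb Z^d)\rtimes\mathbb Z^d$, the pointwise stabilizer of a finite set $F$ is an extension of $\mathrm{FSym}(\mathbb Z^d\setminus F)$ by $\mathbb Z^d$. It is generated by lifts of the unit translations together with the transpositions in a sufficiently large box. Indeed, conjugating by these lifts produces all distant transpositions of adjacent cells. Thus Proposition 4.1 applies.

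For $d=1$, the Coxeter presentation gives

$$\mathrm{FSym}(\mathbb Z)\rtimes\mathbb Z=\langle\sigma,\tau\mid\tau^2,\ (\tau\sigma\tau\sigma^{-1})^3,\ [\tau,\sigma^j\tau\sigma^{-j}]\ \ (j\ge2)\rangle.$$

This proves the first statement.

Houghton's group on three rays is finitely presented [9]. The pointwise stabilizer of a finite set in it is isomorphic to the group itself. By Proposition 4.1, the machines with three stacks form a finitely presented group. It is an extension of a locally finite group by $\mathbb Z^2$, and the machines that ignore the third stack form a copy of $\mathrm{OB}(\mathbb Z,n,k)$. ∎

**Remark 4.2.** The infinite family of relations cannot be avoided for two stacks. By [5], a finitely presented extension of a locally finite group by $\mathbb Z$ is virtually cyclic, so $\mathrm{OB}(\mathbb Z,n,k)$ is not finitely presented.

## 5. Clifford+T circuits

In this section $n=2$ and $k=1$. Put $R_0=\mathbb Z[1/\sqrt2]$ and $R=R_0[i]$. Let $U_N$ be the group of unitary $N\times N$ matrices over $R$, and let $E_N$ be its commutator subgroup. We show that the groups $E_N$ form a regular family.

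We use two results of Giles and Selinger [17].

- The group $U_N$ is transitive on the unit vectors of $R^N$. It is generated by the matrices that act as a swap or a Hadamard matrix on two coordinates, or multiply one coordinate by $e^{i\pi/4}$.
- On $m\ge4$ qubits, the Clifford+T circuits without ancillas compute exactly the elements of $U_{2^m}$ with determinant $1$.

**Lemma 5.1.** *If $N\ge9$, any four vectors of $R^N$ are orthogonal to a common unit vector of $R^N$.*

*Proof.* Let $F=\mathbb Q(\sqrt2)$. Identify $R^N$ with $R_0^{2N}$, so that the squared norm becomes the sum of squares. The orthogonality conditions define a subspace $V\subset F^{2N}$ of codimension at most $8$. We must show that the lattice $L=V\cap R_0^{2N}$ represents $1$.

The space $V$ is positive definite at both real places. At the place above $2$ it is isotropic, since $\dim V\ge5$. In particular it represents $1$ at these three places.

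Let $\mathfrak p$ be an odd prime. The reduction of $L$ modulo $\mathfrak p$ has codimension at most $8$ in a nondegenerate space, so the form on it has rank at least $2N-16\ge2$. It therefore represents $1$, and by Hensel's lemma so does $L_{\mathfrak p}$. By the Hasse–Minkowski theorem, $V$ represents $1$.

We now use strong approximation [22, 104:3]. Consider a lattice over a ring of $S$-integers in a nondegenerate quadratic space of dimension at least $4$, and suppose the space is isotropic at an inverted place. Then the lattice represents every nonzero element that is represented by the space and by all localizations of the lattice. This applies to $L$, since the prime above $2$ is inverted in $R_0$. ∎

**Lemma 5.2.** *For sufficiently large $N_0$, the groups $E_N$ with $N\ge N_0$ form a regular family of finitely presented groups.*

*Proof.* Property 1 of Definition 3.1 is clear, and $E_N$ contains the even permutation matrices.

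The group $E_N$ is normally generated in $U_N$ by commutators $[a,b]$ of the generators above. For $N\ge8$, choose conjugates $a'$ and $b'$ whose supports are disjoint from each other and from those of $a$ and $b$. Then

$$[a,b]=[aa'^{-1},bb'^{-1}]\in[E_N,E_N].$$

Hence $E_N$ is perfect.

The quotient $U_N/E_N$ is generated by three classes of order dividing $8$, so it is finite of exponent dividing $8$. The maps $U_{N-1}/E_{N-1}\to U_N/E_N$ are surjective, and hence bijective for large $N$. For such $N$ and $j\le3$ we get

$$E_N\cap U_{N-j}=E_{N-j}\qquad\text{and}\qquad U_N=E_NU_{N-3}.$$

Consider the complex whose simplices are the orthonormal subsets of $R^N$. Applying transitivity on unit vectors successively in orthogonal complements shows that $U_N$ is transitive on ordered orthonormal sets of each size $j\le3$. By the displayed identities, the same holds for $E_N$, and the stabilizers are as required.

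By Lemma 5.1, any four vertices have a common neighbor. The complex is therefore connected, and loops of length at most four can be coned off. In a longer loop, a subpath $v_0v_1v_2v_3$ can be replaced by $v_0uv_3$, where $u$ is a common neighbor. So the complex is simply connected.

Finally, the Hermitian form is definite at both real places of $F$. Thus $E_N$ is a cocompact lattice in the special unitary group over $\mathbb Q_2(\sqrt2)$, whose rank is at least $(N-2)/2$. It acts properly and cocompactly on the Bruhat–Tits building, and so is finitely presented [6].

By the Garland–Casselman theorem [10], a cocompact lattice in an almost simple $p$-adic group has no real cohomology in degrees strictly between $0$ and the rank. For $N\ge8$, the finitely generated abelian group $H_2(E_N)$ is therefore finite. ∎

*Proof of Theorem 1.4.* On $m\ge5$ qubits, each letter is a direct sum of copies of one matrix, and the number of copies is divisible by $8$. These copies are conjugate in $U_{2^m}$, so the letter lies in $E_{2^m}$. Conversely, the elements of $E_{2^m}$ have determinant $1$, so they are values of circuits. Hence $G_J=E(\Omega_J)$ for all large $J$, and Corollary 3.5 applies for some $r$.

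For $|J|=r$, the group $G_J$ is finitely presented by Lemma 5.2. Thus a finite set of rules defines $\Gamma_r(I)$ whenever $|I|>r$.

Given two circuits with the same matrix, first borrow $r+1$ qubits so that there are more than $r$ wires. Then borrow the $\lceil\log_2|M|\rceil$ further qubits required by Corollary 3.5. The two circuits are now equal in the group defined by the rules. ∎
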